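\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[Small sums of square roots]{Small sums of square roots modulo $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen a theorem of Iyer (2024) by proving that, for fixed $k\in\N$ and all $n\ge2$, some integers $1\le a_1,\dots,a_k\le n$ satisfy
\[
0<\left\|\sum_{j=1}^k\sqrt{a_j}\right\|=O(n^{-k+5/2}).
\]
The best exponent previously known for general $k$ was $k/2$, and the conjectured exponent is $k-1/2$. The construction combines the units of $\Q(\sqrt2)$ with positive quadrature at rational nodes. We also prove that sums of $k$ square roots approximate every real number modulo $1$ to within $n^{-k/2}\exp(O(\sqrt{\log n}))$. This sharpens the square root case of a theorem of Korsky (2026) and makes it effective.
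\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\|x\|$ be the distance from $x\in\R$ to the nearest integer. For fixed $k\in\N$, we ask for which exponents $\theta$ one can find, for all large $n$, integers $1\le a_1,\dots,a_k\le n$ with
\[
0<\left\|\sum_{j=1}^k\sqrt{a_j}\right\|=O(n^{-\theta}).
\]
Steinerberger \cite{Steinerberger} obtained $\theta=ck^{1/3}$ from exponential sums, and noted that even square root cancellation in these sums would only lead to $k/2-\varepsilon$. Iyer \cite[Theorem 1.1]{Iyer} reached $\theta=k/2$ by cancelling terms in Taylor expansions. The value $\theta=k-1/2$ was suggested in \cite{Steinerberger} and conjectured by Korsky \cite{Korsky}. It is trivial for $k=1$, and is known for $k=2$ (Angluin and Eisenstat \cite{AE}), $k=3$ (Marshall, see \cite{Steinerberger}) and $k=4$ (Korsky \cite{Korsky}). Our main result comes within an absolute constant of this value for every $k$.

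\begin{thm}\label{main0}
For each $k\in\N$ there is an effective constant $C_k>0$ with the following property. For every integer $n\ge2$ there are integers $1\le a_1,\dots,a_k\le n$ with
\[
0<\left\|\sum_{j=1}^k\sqrt{a_j}\right\|\le C_k\cdot n^{-k+5/2}.
\]
\end{thm}

This improves on all of the bounds above when $k\ge7$. It does not settle the conjecture, whose exponent is larger by $2$.

If the square roots may carry signs, then an exponent $k-O(1)$ follows from the finite differences of Qian and Wang \cite{Qian}. The difficulty is that all our signs are positive. Like the examples for $k\le4$, we use terms $w\sqrt{X^2-s}$ with $X$ a large integer, whose expansions contain only odd powers of $X$. These terms do not suffice, as their coefficients of $X^{-3}$ all have the same sign. We show that four further square roots remove the sign obstructions up to any prescribed order. They are modelled on
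\[
\sqrt{(X-\rho)^3/X}+\sqrt{(X+\rho)^3/X}.
\]
To make the division harmless, we write $X=\eta+\eta^{-1}$ with $\eta$ a quadratic unit and divide by $\eta$ instead of $X$.

Our second result concerns arbitrary targets.

\begin{thm}\label{main}
For each $k\in\N$ there is an effective constant $D_k>0$ with the following property. For every $\alpha\in\R$ and every integer $n\ge2$ there are integers $1\le b_1,\dots,b_k\le n$ with
\[
\left\|\sum_{j=1}^k\sqrt{b_j}-\alpha\right\|\le n^{-k/2}\exp\left(D_k\sqrt{\log n}\right).
\]
\end{thm}

Iyer \cite[Theorem 1.2]{Iyer} proved the effective bound $O(n^{-\gamma_k})$ with $\gamma_k=2^{\lfloor\log_2(k+1)\rfloor-1}-1/2$. Theorem \ref{main} is stronger unless $k+1$ is a power of two, in which case $\gamma_k=k/2$. Korsky \cite[Theorem 1.1]{Korsky} deduced the bound $O(n^{-k/2+\varepsilon})$ for every $\varepsilon>0$ from the Subspace Theorem, with an ineffective constant. Our proof is elementary. For related work on signed sums and on discrepancy, see \cite{Dubickas} and \cite{Xiao}.

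\section{Notation}

\begin{itemize}
\item We write $\N=\{1,2,\dots\}$. The integer and fractional parts of $x\in\R$ are $\lfloor x\rfloor$ and $\{x\}$.
\item The expressions $U\ll V$ and $U=O(V)$ mean that $|U|\le cV$, where $c$ depends only on $k$ and on objects that have been fixed in terms of $k$.
\item We put $K=\Q(\sqrt2)\subset\R$ and write $\overline x$ for the Galois conjugate of $x\in K$. The set $\{(x,\overline x):x\in K\}$ is dense in $\R^2$, since it is the image of $\Q^2$ under an invertible linear map.
\item The positive rational numbers $B_r$ are defined by
\[
\sqrt{1-z}=1-\sum_{r=1}^\infty B_rz^r .
\]
Thus $B_1=1/2$ and $B_{r+1}/B_r=(2r-1)/(2r+2)$.
\end{itemize}

\section{Proof of Theorem \ref{main0}}

For $r\in\N$ put
\[
\mu_r=\frac{2}{B_r}\binom{3/2}{2r},
\]
so that $(1-z)^{3/2}+(1+z)^{3/2}=2+\sum_{r\ge1}B_r\mu_rz^{2r}$.

\begin{lem}\label{Moments}
There is a finite positive measure $\lambda$ on $[0,1]$, with infinite support, such that
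\[
\mu_r=\int_0^1s^{r-1}\,d\lambda(s)\qquad(r\in\N).
\]
\end{lem}

\begin{proof}
We have $\mu_1=3/2$ and
\[
\frac{\mu_{r+1}}{\mu_r}
=\frac{(2r-\frac32)(2r-\frac12)}{(2r+1)(2r+2)}\cdot\frac{2r+2}{2r-1}
=\frac{r-\frac34}{r-\frac12}\cdot\frac{r-\frac14}{r+\frac12}.
\]
Euler's integral $I(a,b)=\int_0^1x^{a-1}(1-x)^{b-1}\,dx$ satisfies $I(a+1,b)=\frac a{a+b}I(a,b)$. Hence, for some $c>0$ independent of $r$,
\begin{align*}
\mu_r&=c\,I(r-\tfrac34,\tfrac14)\,I(r-\tfrac14,\tfrac34)\\
&=\int_0^1\!\!\int_0^1(xy)^{r-1}\frac{c\,dx\,dy}{(x-x^2)^{3/4}(y-y^2)^{1/4}}.
\end{align*}
Let $\lambda$ be the image of the measure in this integral under $(x,y)\mapsto xy$.
\end{proof}

Next we represent rational sequences close to $(\mu_r)$ by rational nodes with positive weights. The device of moving Gaussian nodes to rational points goes back to Hausdorff \cite{Hausdorff}. For rational formulas with $N$ nodes and degree $N$ in the case of the classical weights, see Sawa and Uchida \cite{SU}.

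\begin{lem}\label{Quadrature}
For every $N\in\N$ there is $\delta>0$ with the following property. If $m_1,\dots,m_{N+1}\in\Q$ satisfy $|m_r-\mu_r|<\delta$, then there are positive rational numbers $w_1,\dots,w_N$ and $s_1,\dots,s_N$ with
\[
\sum_{j=1}^Nw_js_j^r=m_r\qquad(1\le r\le N+1).
\]
\end{lem}

\begin{proof}
Gaussian quadrature \cite[Theorems 3.3.1, 3.4.1 and 3.4.2]{Szego} for the measure of Lemma \ref{Moments} gives distinct $t_1,\dots,t_N\in(0,1)$ and positive $\lambda_1,\dots,\lambda_N$ such that
\begin{equation}\label{Gauss}
\int_0^1P\,d\lambda=\sum_{j=1}^N\lambda_jP(t_j)
\end{equation}
for all polynomials $P$ of degree at most $2N-1$. In particular, this holds when $\deg P\le N$.

Let $L$ be the linear functional on polynomials of degree at most $N$ with $L(x^i)=m_{i+1}$. Given $s_1,\dots,s_{N-1}$, put
\[
Q(x)=\prod_{j=1}^{N-1}(x-s_j),\qquad s_N=\frac{L(xQ)}{L(Q)},\qquad
\ell_j(x)=\prod_{\substack{1\le i\le N\\ i\ne j}}\frac{x-s_i}{s_j-s_i}.
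\]
Suppose first that $m_r=\mu_r$ for all $r$ and $s_j=t_j$ for $j<N$. Then \eqref{Gauss} gives $L(Q)=\lambda_NQ(t_N)\ne0$, $s_N=t_N$ and $L(\ell_j)=\lambda_j$. By continuity there is $\delta>0$ such that, whenever $|m_r-\mu_r|<\delta$ for $r\le N+1$ and $|s_j-t_j|<\delta$ for $j<N$, we have $L(Q)\neq0$, the numbers $s_1,\dots,s_N$ are distinct and positive, and every $L(\ell_j)$ is positive. We choose $s_1,\dots,s_{N-1}$ rational in this range. Then $s_N$ and the $L(\ell_j)$ are rational as well.

If $\deg P\le N$, then $P-\sum_jP(s_j)\ell_j$ is a constant multiple of $(x-s_N)Q$, on which $L$ vanishes. Therefore $L(P)=\sum_jL(\ell_j)P(s_j)$. Now take $P=x^{r-1}$ and $w_j=L(\ell_j)/s_j$.
\end{proof}

We turn to the four additional square roots. Let $\cF$ be the set of real Laurent polynomials
\[
f(\eta)=f_2\eta^2+f_1\eta+f_0+f_{-1}\eta^{-1}+f_{-2}\eta^{-2},\qquad f_2>0,\quad f_{-2}>0,
\]
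regarded as an open subset of $\R^5$. For $f\in\cF$ and large real $\eta$, the four numbers $f(\pm\eta^{\pm1})$ are positive, and we set
\[
G_f(\eta)=\sqrt{f(\eta)}+\sqrt{f(-\eta)}+\sqrt{f(\eta^{-1})}+\sqrt{f(-\eta^{-1})}.
\]
Define $u_i$ and $v_i$ by the Taylor expansions at $z=0$
\begin{equation}\label{uv}
\begin{aligned}
\sqrt{f_2+f_1z+f_0z^2+f_{-1}z^3+f_{-2}z^4}&=\sum_{i=0}^\infty u_iz^i,\\
\sqrt{f_{-2}+f_{-1}z+f_0z^2+f_1z^3+f_2z^4}&=\sum_{i=0}^\infty v_iz^i,
\end{aligned}
\end{equation}
where $u_0,v_0>0$. The four terms of $G_f(\eta)$ are $\eta$ times the values of these series at $z=\pm\eta^{-1}$. Hence
\[
G_f(\eta)=2\sum_{i=0}^\infty(u_{2i}+v_{2i})\eta^{1-2i}.
\]
Put $X=\eta+\eta^{-1}$. For large $\eta$,
\[
\frac\eta X=\frac{1+\sqrt{1-4X^{-2}}}2=1-X^{-2}-X^{-4}-\cdots
\]
is a convergent power series in $X^{-2}$ with rational coefficients. So we may write $\eta^{1-2i}=\sum_{r\ge i}\kappa_{i,r}X^{1-2r}$, where the $\kappa_{i,r}$ are absolute rational constants with $\kappa_{r,r}=1$ and $\kappa_{0,1}=-1$. Composing the power series, we obtain for large $\eta$ the convergent expansion
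\begin{equation}\label{Expansion}
G_f(\eta)=\sum_{r=0}^\infty h_r(f)X^{1-2r},\qquad
h_r(f)=2\sum_{i=0}^r\kappa_{i,r}(u_{2i}+v_{2i}).
\end{equation}
Each $h_r$ is a continuous function on $\cF$.

We call $f\in\cF$ \emph{admissible} if the following hold:
\begin{itemize}
\item $f_i\in K$ and $f_{-i}=\overline{f_i}$ for $i=0,1,2$,
\item $f_2=\beta^2$ for some $\beta\in K$ with $\beta>0$ and $\overline\beta>0$.
\end{itemize}

\begin{lem}\label{Admissible}
The admissible elements are dense in $\cF$. If $f$ is admissible, then $h_r(f)\in\Q$ for every $r\ge0$, and $f(\zeta)\in\Q$ for every $\zeta\in K$ with $\zeta\overline\zeta=1$.
\end{lem}

\begin{proof}
Given $g\in\cF$, we can choose $\beta,f_1\in K$ and $f_0\in\Q$ so that $(\beta,\overline\beta)$, $(f_1,\overline{f_1})$ and $f_0$ are arbitrarily close to $(\sqrt{g_2},\sqrt{g_{-2}})$, $(g_1,g_{-1})$ and $g_0$, respectively. This proves density.

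Let $f$ be admissible. The two polynomials under the square roots in \eqref{uv} have conjugate coefficients, and $u_0=\beta$, $v_0=\overline\beta$. By the binomial series, $u_i\in K$ and $v_i=\overline{u_i}$ for all $i$. Thus $u_i+v_i\in\Q$, and so $h_r(f)\in\Q$. Finally, if $\overline\zeta=\zeta^{-1}$, then $\overline{f(\zeta)}=\sum_if_{-i}\zeta^{-i}=f(\zeta)$.
\end{proof}

\begin{lem}\label{Construction}
For every $R\in\N$ and $\delta>0$ there are $\rho\in\N$ and an admissible $f\in\cF$ with
\begin{equation}\label{Close}
\left|\frac{h_r(f)}{B_r\rho^{2r}}-\mu_r\right|<\delta\qquad(1\le r\le R).
\end{equation}
\end{lem}

\begin{proof}
For fixed $\rho$, the condition \eqref{Close} defines an open subset of $\cF$. By Lemma \ref{Admissible}, it is enough to satisfy it with some $f\in\cF$, admissible or not.

For $\varepsilon>0$ let
\[
p(z)=(1-z)^3+\varepsilon^2z^4,\qquad p^*(z)=z^4p(1/z)=\varepsilon^2+z(z-1)^3,
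\]
and write
\[
\sqrt{p(z)}=\sum_{i=0}^\infty U_i(\varepsilon)z^i,\qquad
\sqrt{p^*(z)}=\sum_{i=0}^\infty V_i(\varepsilon)z^i,
\]
with $U_0(\varepsilon)=1$ and $V_0(\varepsilon)=\varepsilon$. We take
\[
f(\eta)=\eta^2p(\rho/\eta)=\frac{(\eta-\rho)^3}{\eta}+\frac{\varepsilon^2\rho^4}{\eta^2},
\]
which lies in $\cF$. The polynomials in \eqref{uv} are then $p(\rho z)$ and $\rho^4p^*(z/\rho)$. Hence $u_i=U_i(\varepsilon)\rho^i$ and $v_i=V_i(\varepsilon)\rho^{2-i}$, and \eqref{Expansion} becomes
\[
h_r(f)=2\sum_{i=0}^r\kappa_{i,r}\left(U_{2i}(\varepsilon)\rho^{2i}+V_{2i}(\varepsilon)\rho^{2-2i}\right).
\]
With $\varepsilon$ fixed, it follows that
\[
\lim_{\rho\to\infty}\frac{h_r(f)}{\rho^{2r}}=
\begin{cases}
2U_2(\varepsilon)-2\varepsilon&\text{if }r=1,\\
2U_{2r}(\varepsilon)&\text{if }r\ge2.
\end{cases}
\]
Now $U_{2r}(\varepsilon)$ is a polynomial in $\varepsilon$ with constant term $\binom{3/2}{2r}$. So in both cases the right side tends to $B_r\mu_r$ as $\varepsilon\to0$. We obtain \eqref{Close} by choosing first $\varepsilon$ small and then $\rho$ large.
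\end{proof}

The following standard fact ensures that our sums are not integers.

\begin{lem}\label{Irrational}
If $a_1,\dots,a_k\in\N$ are not all perfect squares, then $\sum_{j=1}^k\sqrt{a_j}$ is irrational.
\end{lem}

\begin{proof}
Suppose that $a_i$ is not a square. Some automorphism of the Galois extension $\Q(\sqrt{a_1},\dots,\sqrt{a_k})$ of $\Q$ sends $\sqrt{a_i}$ to $-\sqrt{a_i}$. It sends every $\sqrt{a_j}$ to $\pm\sqrt{a_j}$, so it strictly decreases the sum.
\end{proof}

We now prove Theorem \ref{main0}. Any bounded range of $n\ge2$ is covered by $a_1=2$, $a_2=\dots=a_k=1$ after enlarging $C_k$, and the same choice settles $k\le2$. So we assume that $n$ is large. For $k=3,4$ we use
\[
\sqrt{X^2+1}+\sqrt{X^2-1}=2X-\tfrac14X^{-3}+O(X^{-7})
\]
with $X=\lfloor\sqrt{n-1}\rfloor$, and take the other radicands equal to $1$.

Let $k\ge5$ and $N=k-4$. Take $\delta$ from Lemma \ref{Quadrature}, and take $\rho$ and $f$ from Lemma \ref{Construction} with $R=N+1$. The numbers $m_r=h_r(f)/(B_r\rho^{2r})$ are rational by Lemma \ref{Admissible}. Lemma \ref{Quadrature} therefore gives positive rational numbers $w_j$ and $\sigma_j=\rho^2s_j$ with
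\begin{equation}\label{Match}
B_r\sum_{j=1}^Nw_j\sigma_j^r=h_r(f)\qquad(1\le r\le N+1).
\end{equation}
The data $f,w_j,\sigma_j$ depend only on $k$ and are now fixed. For large $X$,
\[
\sum_{j=1}^Nw_j\sqrt{X^2-\sigma_j}
=X\sum_{j=1}^Nw_j-\sum_{r=1}^\infty B_r\Biggl(\sum_{j=1}^Nw_j\sigma_j^r\Biggr)X^{1-2r}.
\]
When we add \eqref{Expansion}, the terms with $1\le r\le N+1$ cancel by \eqref{Match}. This leaves
\begin{equation}\label{Identity}
G_f(\eta)+\sum_{j=1}^Nw_j\sqrt{X^2-\sigma_j}=WX+O(X^{-2N-3}),
\end{equation}
where $W=h_0(f)+\sum_jw_j$ is rational.

Fix $q\in\N$ such that $qW$ and all $qw_j$ and $qw_j\sigma_j$ are integers, and all $qf_i$ lie in $\Z[\sqrt2]$. For $l\in\N$ take
\[
\eta=(3+2\sqrt2)^l,\qquad X=X_l=\eta+\eta^{-1}.
\]
Then $\eta^{-1}=\overline\eta\in\Z[\sqrt2]$ and $X\in\N$. Let $a_1,\dots,a_k$ be the $N$ numbers
\[
a_j=(qw_jX)^2-(qw_j)(qw_j\sigma_j)\qquad(1\le j\le N),
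\]
followed by the four numbers $q^2f(\pm\eta^{\pm1})$. The last four lie in $\Z[\sqrt2]$ and are rational by Lemma \ref{Admissible}, so all the $a_j$ are integers. There is a constant $A$ such that $1\le a_j\le AX^2$ for all $j$ once $l$ is large. Moreover, $a_1$ differs from the square $(qw_1X)^2$ by a fixed non-zero integer, so it is not a square for large $l$. Multiplying \eqref{Identity} by $q$ and using Lemma \ref{Irrational}, we obtain
\[
0<\left\|\sum_{j=1}^k\sqrt{a_j}\right\|\ll X^{-2N-3}=X^{-2k+5}.
\]
Given a large $n$, choose the largest $l$ with $AX_l^2\le n$. Since $X_{l+1}<6X_l$, we have $n<36AX_l^2$, and the bound $O(n^{-k+5/2})$ follows.

Finally, the admissible $f$ and the positive rational $w_j,\sigma_j$ can be enumerated, and \eqref{Match} can be tested in exact arithmetic. A solution can therefore be found by a terminating search, and $C_k$ can be computed from it. This proves Theorem \ref{main0}.

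\begin{rem}
In \eqref{Identity} we cancel $k-3$ negative powers of $X$. The conjectured exponent $k-1/2$ would follow from a positive rational solution of \eqref{Match}, with $f$ admissible, in the longer range $1\le r\le N+3$. We do not know whether such solutions exist for all $N$.
\end{rem}

\section{Proof of Theorem \ref{main}}

As in \cite[Section 4]{Iyer}, we expand the target greedily along a sequence of small linear forms in square roots, and shift the coefficients to make them positive. In place of the forms from a multiquadratic field used there, we take Pad\'e approximations to binomial functions, of the kind studied by Rickert \cite{Rickert} and Bennett \cite{Bennett}. These are available for every $k$.

\begin{lem}\label{Forms}
There is an effective integer $E\ge2$, depending only on $k$, with the following property. For all integers $d\ge1$, $t\ge k$ and $0\le m<(k+1)(d+1)$, there are integers $c_{m,0},\dots,c_{m,k}$ with $|c_{m,j}|\le E^dt^d$ such that $x_m=\sum_{j=0}^kc_{m,j}\sqrt{t+j}$ satisfies
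\[
E^{-d}t^{d+1/2-m}\le x_m\le E^dt^{d+1/2-m}.
\]
\end{lem}

\begin{proof}
The series $\sqrt{1+4z}$ has integer coefficients, and the coefficients of $\sqrt{1+z}$ are at most $1$ in absolute value. Hence, for every $i\ge0$, the number $4^i\binom{d+1/2}{i}$ is a non-zero integer and
\begin{equation}\label{Binomial}
4^{-i}\le\left|\binom{d+1/2}i\right|\le2^d.
\end{equation}

Choose integers $0\le e_0,\dots,e_k\le d+1$ with sum $m+1$. Let $\Delta$ be the divided difference of $(t+z)^{d+1/2}$ at the nodes $z=0,\dots,k$, where $j$ is taken with multiplicity $e_j$. It is the sum of the residues of $(t+z)^{d+1/2}\prod_{l=0}^k(z-l)^{-e_l}$ at these nodes, so
\[
\Delta=\sum_{j=0}^k\sqrt{t+j}\,\sum_{i=0}^{e_j-1}\binom{d+1/2}i(t+j)^{d-i}A_{j,e_j-1-i},
\]
where $A_{j,h}$ is the coefficient of $y^h$ in $\prod_{l\ne j}(y+j-l)^{-e_l}$.

Let $0\le h<e_j$. Cauchy's estimate on $|y|=1/2$ gives $|A_{j,h}|\le2^{m+1-e_j+h}\le2^m$. Also, $A_{j,h}$ is an integer combination of reciprocals of products of $m+1-e_j+h\le m$ factors $j-l$ with $l\ne j$, so $(k!)^mA_{j,h}\in\Z$. In the formula for $\Delta$ we have $i\le d$, $t+j\le2t$ and $m\ll d$. It follows that
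\[
x_m=4^d(k!)^m|\Delta|
\]
is a combination of the $\sqrt{t+j}$ with integer coefficients of absolute value at most $\exp(O(d))t^d$.

By the mean value theorem for divided differences,
\[
\Delta=\binom{d+1/2}m(t+\xi)^{d+1/2-m}
\]
for some $\xi\in[0,k]$. Since $t\le t+\xi\le2t$, the bounds \eqref{Binomial} give $x_m=\exp(O(d))t^{d+1/2-m}$, as required.
\end{proof}

\begin{lem}\label{Greedy}
There is an effective constant $F\ge1$, depending only on $k$, with the following property. For every $d\in\N$, every perfect square $t\ge k$ and every $\alpha\in\R$, there are integers $1\le b_1,\dots,b_k\le F^dt^{2d+3}$ with
\[
\left\|\sum_{j=1}^k\sqrt{b_j}-\alpha\right\|\le E^dt^{1/2-k(d+1)}.
\]
\end{lem}

\begin{proof}
Let $M=(k+1)(d+1)-1$ and $H=(M+1)E^{3d}t^{d+1}$, and put
\[
\alpha_d=\Biggl\{\alpha-H\sum_{j=1}^k\sqrt{t+j}\Biggr\}.
\]
With $x_m$ as in Lemma \ref{Forms}, define for $m=d+1,\dots,M$
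\[
y_m=\lfloor\alpha_{m-1}/x_m\rfloor,\qquad\alpha_m=\alpha_{m-1}-y_mx_m.
\]
Then $y_m\ge0$ and $0\le\alpha_m<x_m$. Consequently $y_{d+1}\le1/x_{d+1}\le E^dt^{1/2}$, and $y_m\le x_{m-1}/x_m\le E^{2d}t$ for $m>d+1$. The integers
\[
c_j=H+\sum_{m=d+1}^My_mc_{m,j}\qquad(1\le j\le k)
\]
therefore satisfy $|c_j-H|\le(M-d)E^{3d}t^{d+1}<H$, so $0<c_j<2H$. Put $b_j=c_j^2(t+j)$. Then $1\le b_j\le8H^2t\le F^dt^{2d+3}$ for a suitable $F$. As $\sqrt t$ is an integer,
\[
\sum_{j=1}^k\sqrt{b_j}\equiv H\sum_{j=1}^k\sqrt{t+j}+\sum_{m=d+1}^My_mx_m\equiv\alpha-\alpha_M\pmod1.
\]
It remains to note that $0\le\alpha_M<x_M\le E^dt^{1/2-k(d+1)}$.
\end{proof}

To deduce Theorem \ref{main} we may assume that $n$ is large, after enlarging $D_k$. Let
\[
d=\left\lfloor\sqrt{\log n}\right\rfloor,\qquad T=(n/F^d)^{1/(2d+3)},\qquad t=\left\lfloor\sqrt T\right\rfloor^2.
\]
Then $\log T=\frac12\sqrt{\log n}+O(1)$, so $k\le T/4\le t\le T$ for large $n$. It follows that
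\[
F^dt^{2d+3}\le n,\qquad(2d+3)\log t=\log n+O(d),\qquad\log t\ll d.
\]
Lemma \ref{Greedy} now provides integers $1\le b_1,\dots,b_k\le n$ with
\[
\left\|\sum_{j=1}^k\sqrt{b_j}-\alpha\right\|
\le E^dt^{(k+1)/2}\left(t^{2d+3}\right)^{-k/2}=n^{-k/2}\exp(O(d)).
\]
All implied constants are effective, and Theorem \ref{main} follows.

\end{document}
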